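\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbf{S}}
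\newcommand{\one}{\mathbf{1}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cHom}{{\mathcal H}om}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\dBr}{dBr}
\DeclareMathOperator{\NChow}{NChow}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\St}{St}

\begin{document}

\title{The derived Brauer group in secondary $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the canonical map from the derived Brauer group of a quasi-compact quasi-separated scheme $X$ to To\"en's secondary Grothendieck ring is injective if and only if $H^1_\et(X,\bbZ)=0$. More precisely, its kernel lies between $96H^1_\et(X,\bbZ)$ and $2H^1_\et(X,\bbZ)$. Along the way, we establish a Mayer-Vietoris relation in the secondary Grothendieck ring, and we show that the kernel of the corresponding map to the Grothendieck ring of noncommutative Chow motives is exactly $2H^1_\et(X,\bbZ)$. As an application, the canonical map is always injective on $H^2_\et(X,\bbG_m)$, it is injective for every normal scheme, and it is not injective for a nodal cubic.
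\end{abstract}

\maketitle

\section{Introduction and statement of results}
Let $X$ be a quasi-compact quasi-separated scheme, for instance the spectrum of a commutative ring. To\"en's {\em secondary Grothendieck ring} $K_0^{(2)}(X)$ has a generator $[\cA]$ for each Morita equivalence class of smooth proper dg categories over $X$, and a relation $[\cB]=[\cA]+[\cC]$ for each short exact sequence $0\to\cA\to\cB\to\cC\to0$; see \cite[\S5.4]{ToenK} and \cite[\S1]{Tab2}. The product is the tensor product. For affine $X$, Tabuada \cite[Thm.~1.1]{Tab1} identified it with the ring of Bondal, Larsen and Lunts \cite{BLL}, whose relations come from semi-orthogonal decompositions.

The $\otimes$-invertible dg categories over $X$, or equivalently the dg Azumaya algebras, form the {\em derived Brauer group} $\dBr(X)$. Taking classes gives a homomorphism
\begin{equation}\label{eq:can}
\dBr(X)\too K_0^{(2)}(X)^\times\,.
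\end{equation}
By \cite{Toen}, there is an exact sequence
$$0\too H^2_\et(X,\bbG_m)\too\dBr(X)\too H^1_\et(X,\bbZ)\too0\,.$$
A class $\beta\in H^1_\et(X,\bbZ)$ lifts to the twisted form $\perf(X,\beta)$ of $\perf(X)$ obtained by letting $\bbZ$ act through the shift functor. The map $\beta\mapsto\perf(X,2\beta)$ is an injective homomorphism. For even $m$, we use it to regard $mH^1_\et(X,\bbZ)$ as a subgroup of $\dBr(X)$.

The question of whether \eqref{eq:can} is injective was raised in \cite{Tab1}. There it is proved for fields of characteristic zero, and on the $p$-primary part for fields of characteristic $p$. The sequel \cite{Tab2} proves it for regular integral schemes and for certain normal schemes with one singular point. More recently, Ramzi \cite{Ramzi} studied the map from $\dBr(X)$ to the Picard group of localizing motives. He showed that its kernel is contained in $2H^1_\et(X,\bbZ)$ (see also Remark \ref{rk:conflict}), and he asked how often \eqref{eq:can} is injective. The following result answers this question.

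\begin{theorem}\label{thm:main}
For every quasi-compact quasi-separated scheme $X$, we have
$$96H^1_\et(X,\bbZ)\subseteq\mathrm{Ker}\big(\dBr(X)\to K_0^{(2)}(X)^\times\big)\subseteq2H^1_\et(X,\bbZ)\,.$$
In particular, the map \eqref{eq:can} is injective if and only if $H^1_\et(X,\bbZ)=0$.
\end{theorem}

We do not determine the position of the kernel between these two bounds, and we do not claim that $96$ is optimal.

The upper bound comes from the category $\NChow(X)$ of noncommutative Chow motives (see \S\ref{sec:background}), where the answer is exact. Write $U(\cA)$ for the motive of $\cA$ and $\one$ for that of $\perf(X)$.

\begin{theorem}\label{thm:motives}
For $\cA\in\dBr(X)$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\cA$ belongs to $2H^1_\et(X,\bbZ)$;
\item[(ii)] $\cA$ has an object whose rank is $\pm1$ at every point;
\item[(iii)] $U(\cA)\simeq\one$ in $\NChow(X)$;
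\item[(iv)] $[U(\cA)]=1$ in $K_0(\NChow(X))$.
\end{itemize}
\end{theorem}

Motives cannot give the lower bound, which requires actual exact sequences of dg categories. We use two sources of such sequences. One is Orlov's twisted tensor product \cite{Orlov}. The other is the following relation, which may be useful elsewhere.

\begin{theorem}[Mayer-Vietoris]\label{thm:MV}
Let $X=V\cup V'$ be a cover by quasi-compact opens. Let $F\colon\cA\to\cB$ be a functor between smooth proper dg categories over $X$ which is an equivalence over $V\cap V'$. Glue $\cA_V$ to $\cB_{V'}$, and $\cB_V$ to $\cA_{V'}$, by means of $F$. Then
$$[\cA]+[\cB]=[\cA_V\cup\cB_{V'}]+[\cB_V\cup\cA_{V'}]\quad\text{in }K_0^{(2)}(X)\,.$$
\end{theorem}

\section{Applications}
\begin{corollary}
For every quasi-compact quasi-separated scheme $X$, the map \eqref{eq:can} is injective on $H^2_\et(X,\bbG_m)$, and hence on the ordinary Brauer group. The quotient of the image of \eqref{eq:can} by $H^2_\et(X,\bbG_m)$ is killed by $96$ and surjects onto $H^1_\et(X,\bbZ)/2$.
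\end{corollary}
\begin{proof}
Use Theorem \ref{thm:main} and the fact that $2H^1_\et(X,\bbZ)$ meets $H^2_\et(X,\bbG_m)$ trivially.
\end{proof}

\begin{example}[Normal schemes]
The group $H^1_\et(X,\bbZ)$ vanishes when $X$ is normal; see \cite{Weibel}. So \eqref{eq:can} is injective for normal schemes, whatever their singularities.
\end{example}

\begin{example}[Commutative rings]
By \cite{Weibel}, for a commutative ring $k$ the group $H^1_\et(\mathrm{Spec}(k),\bbZ)$ is the cokernel of
$$\Pic(k[t])\oplus\Pic(k[t^{-1}])\too\Pic(k[t,t^{-1}])\,.$$
So $\dBr(k)\to K_0^{(2)}(k)$ is injective precisely when this map is onto.
\end{example}

\begin{example}[Nodal cubic]\label{ex:node}
Let $X$ be the complex curve $y^2=x^2(x+1)$, or the spectrum of its local ring at the node. Then $H^1_\et(X,\bbZ)\simeq\bbZ$. For a generator $\beta$, the category $\perf(X,\beta)$ has infinite order in $\dBr(X)$. Its class in $K_0^{(2)}(X)^\times$ has even order dividing $96$.
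\end{example}

\begin{remark}[A correction to the literature]\label{rk:conflict}
It is asserted in \cite[Thm.~B.15]{TV} that a dg Azumaya algebra over a noetherian ring whose rational motive is trivial is Morita equivalent to an ordinary Azumaya algebra. This fails for the non-zero elements of $2H^1_\et(X,\bbZ)$, as one can check by hand.

Let $X\subset\mathbb{A}^2_\bbC$ be the triangle $xy(x+y-1)=0$. Let $V$ be the complement of the line $x+y=1$, and let $V'$ be the complement of the origin. Both are connected, while $V\cap V'$ has the two components $x\neq0$ and $y\neq0$. The complex
$$\cO_V\stackrel{x}{\too}\cO_V\stackrel{y}{\too}\cO_V$$
in degrees $-2,-1,0$ is isomorphic to $\cO$ on the first component and to $\cO[2]$ on the second. Together with $\cO_{V'}$, it defines an object of rank one of $\perf(X,2\beta)$ for a non-zero class $\beta$. This object trivializes the motive of $\perf(X,2\beta)$ (see \S\ref{sec:motives}), although this category has infinite order in $\dBr(X)$.

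Three later statements rely on \cite[Thm.~B.15]{TV} or its proof. They are \cite[Thm.~2.3]{Tab1}, the results of \cite[\S4]{Tab2} on rings with $K_0(k)_\bbQ\simeq\bbQ$, and the final step of \cite{Ramzi}, which excludes $2H^1_\et(X,\bbZ)$ from the kernel. The local ring of Example \ref{ex:node} is a counterexample to each of them. They hold when $H^1_\et(X,\bbZ)=0$.
\end{remark}

\section{Background on dg categories}\label{sec:background}
All schemes are quasi-compact and quasi-separated, and all open subschemes are quasi-compact, except for the scheme $\widetilde X$ in Lemma \ref{lem:cycles}. By a {\em category over $X$} we always mean a smooth proper dg category over $X$ up to Morita equivalence. This is the same as a dualizable idempotent complete $\perf(X)$-linear stable $\infty$-category. Functors are exact and $\perf(X)$-linear, $\cHom$ denotes the derived Hom with values in $\perf(X)$, and $\cA_V$ is the pull-back of $\cA$ to $V$. We use the following standard facts.
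\begin{itemize}
\item[(B1)] Categories over $X$, and functors between them, satisfy \'etale descent \cite{Toen}. Full faithfulness and exactness can be checked \'etale locally.
\item[(B2)] The dual of $\cA$ is $\cA^\op$. So $\Fun(\cA,\cB)\simeq\cA^\op\otimes\cB$ is a category over $X$, and every functor $\cA^\op\to\perf(X)$ is representable. It follows that all functors have both adjoints, and that every short exact sequence comes from a semi-orthogonal decomposition; this is the argument of \cite[Thm.~4.4]{Tab1}. Semi-orthogonal components of a category over $X$, and gluings of two such categories along a functor, are again smooth and proper; see \cite{LS} and \cite[\S4]{Perry}.
\item[(B3)] Let $W\subseteq X$ be open. An object of $\cA_W$ extends to $\cA$ if and only if its class is in the image of $K_0(\cA)\to K_0(\cA_W)$. This is the Thomason-Neeman theorem \cite{TT,Neeman}.
\end{itemize}
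The category $\NChow(X)$ is the idempotent completion of the additive category with objects $U(\cA)$ and with $\Hom(U(\cA),U(\cB))=K_0\Fun(\cA,\cB)$. The functor $U$ turns semi-orthogonal decompositions into direct sums. By (B2), it therefore induces a ring homomorphism
\begin{equation}\label{eq:tomotives}
K_0^{(2)}(X)\too K_0(\NChow(X))\,.
\end{equation}
Finally, $H^1_\et(X,\bbZ)$ is torsion-free, because locally constant functions to $\bbZ/m$ lift to $\bbZ$.

\section{Proof of Theorem \ref{thm:MV}}
Let $G$ be the right adjoint of $F$. Let $\cG$ be the gluing of $\cA$ and $\cB$ along $F$. Its objects are the triples $(a,b,\phi\colon Fa\to b)$, or equivalently the triples $(a,b,\psi\colon a\to Gb)$. There are two short exact sequences
$$0\too\cA\stackrel{\iota}{\too}\cG\stackrel{q}{\too}\cB\too0\,,\qquad0\too\cB\stackrel{\iota'}{\too}\cG\stackrel{q'}{\too}\cA\too0\,,$$
where $\iota(a)=(a,Fa,\id)$, $q=\cone(\phi)$, $\iota'(b)=(Gb,b,\id)$ and $q'=\cone(\psi)$. Over $V\cap V'$, the unit and the counit give isomorphisms $\iota\simeq\iota'F$ and $Fq'\simeq q$. Hence the first sequence over $V$ and the second over $V'$ glue to a sequence
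$$0\too\cA_V\cup\cB_{V'}\too\cG\too\cB_V\cup\cA_{V'}\too0\,,$$
which is exact by (B1). Since $[\cG]=[\cA]+[\cB]$, the theorem follows. \qed

\section{Cycles and norms}
In this section we reduce statements about an arbitrary class in $H^1_\et(X,\bbZ)$ to statements about classes of a very simple kind.

\begin{definition}
Let $N\geq4$. An {\em $N$-cycle} is a scheme $Y$ with an open cover $(V_i)_{i\in\bbZ/N}$ such that $V_i\cap V_j=\emptyset$ unless $j\in\{i-1,i,i+1\}$. The opens $W_i:=V_i\cap V_{i+1}$ are then pairwise disjoint. We write $\beta_Y\in H^1_\et(Y,\bbZ)$ for the class of the \v{C}ech cocycle which is $1$ on one $W_i$ and $0$ on the others. It does not depend on $i$.
\end{definition}

\begin{lemma}\label{lem:cycles}
Let $\beta\in H^1_\et(X,\bbZ)$ and $N\geq4$. There is an $N$-cycle $Y$ and a finite \'etale map $\pi\colon Y\to X$ of constant positive degree such that the corestriction $\cor_\pi(\beta_Y)$ equals $\beta$.
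\end{lemma}
\begin{proof}
Let $\widetilde X\to X$ be the $\bbZ$-torsor defined by $\beta$, and let $T$ be the generating deck transformation. Being separated and \'etale over $X$, the algebraic space $\widetilde X$ is a scheme. Choose a quasi-compact open $O\subseteq\widetilde X$ which maps onto $X$. Then $O\times_XO=\coprod_jO\cap T^jO$ is quasi-compact. So there is $s\geq1$ with $O\cap T^jO=\emptyset$ for $|j|>s$.

The opens $\widetilde V_i:=\bigcup_{is\leq j<(i+1)s}T^jO$ cover $\widetilde X$, and only consecutive ones meet. Put $d:=Ns$ and $Y:=\widetilde X/T^{d\bbZ}$. Each $\widetilde V_i$ embeds in $Y$, and the images make $Y$ an $N$-cycle. The opens $\widetilde V_1,\dots,\widetilde V_N$ are local sections of the torsor $\widetilde X\to Y$, and they show that its class is $\pm\beta_Y$. After reversing the numbering if necessary, we get $\pi^*\beta=d\beta_Y$. Applying $\cor_\pi$ gives $d\beta=d\cor_\pi(\beta_Y)$, and $H^1_\et(X,\bbZ)$ is torsion-free.
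\end{proof}

Let $\pi\colon Y\to X$ be finite \'etale of degree $d\geq1$, and let $\cA$ be a category over $Y$. Its {\em norm} $\Nm_\pi(\cA)$ is defined by descent: wherever $\pi$ splits, it is the tensor product $\bigotimes_y\cA_y$ over the sheets $y$. Objects of $\cA$ have norms in $\Nm_\pi(\cA)$, defined in the same way. Since $m\mapsto\cO[2m]$ is a symmetric monoidal functor on the discrete group $\bbZ$, we have
\begin{equation}\label{eq:normtwist}
\Nm_\pi(\perf(Y,2\gamma))\simeq\perf(X,2\cor_\pi\gamma)\qquad\text{for }\gamma\in H^1_\et(Y,\bbZ)\,.
\end{equation}
The next proof adapts Tambara's argument for extending norms to group completions \cite{Tambara}.

\begin{lemma}\label{lem:norm}
The class $[\Nm_\pi\cA]\in K_0^{(2)}(X)$ depends only on $[\cA]\in K_0^{(2)}(Y)$.
\end{lemma}
\begin{proof}
We use induction on $d$, for all $X$ at once. The case $d=1$ is trivial.

Let $\cB=\langle\cA,\cC\rangle$ be a semi-orthogonal decomposition over $Y$. Where $\pi$ splits, $\Nm_\pi\cB$ has a semi-orthogonal decomposition with components $\bigotimes_{y\in J}\cA_y\otimes\bigotimes_{y\notin J}\cC_y$, indexed by the sets $J$ of sheets. Components with the same value of $|J|$ are mutually orthogonal. Grouping them by $|J|$ gives a decomposition which descends to $X$. Call its components $\cD_0,\dots,\cD_d$.

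Let $X_j\to X$ be the finite \'etale scheme parametrizing $j$-element sets of sheets. Then $Y\times_XX_j=Y'\amalg Y''$, with $Y'$ and $Y''$ of degrees $j$ and $d-j$, and $\cD_j$ is the direct image of $\Nm_{Y'/X_j}(\cA_{Y'})\otimes\Nm_{Y''/X_j}(\cC_{Y''})$. Pull-backs and finite \'etale direct images preserve exact sequences. By induction, we therefore have
\begin{equation}\label{eq:normsum}
[\Nm_\pi\cB]=[\Nm_\pi\cA]+[\Nm_\pi\cC]+\mu([\cA],[\cC])
\end{equation}
for a function $\mu$ of the two classes alone.

For any $\cE$, both $\cB\times\cE$ and $\cA\times\cC\times\cE$ have a decomposition $\langle\cA,\cC\times\cE\rangle$. So replacing one by the other does not change the class of the norm. Now suppose that $[\cA_1]=[\cA_2]$. By (B2) and the construction of the group completion, there is an $\cE$ such that $\cA_1\times\cE$ and $\cA_2\times\cE$ are linked by a finite chain of such replacements. Their norms have the same class. Expanding both by \eqref{eq:normsum} and cancelling gives $[\Nm_\pi\cA_1]=[\Nm_\pi\cA_2]$.
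\end{proof}

\section{Proof of Theorem \ref{thm:motives}}\label{sec:motives}
The category $\cA$ is \'etale locally trivial. So an object $E\in\cA$ has a rank at each point, defined up to sign. Its square is the rank of $\cHom(E,E)$, which is locally constant.

\smallskip
(i)$\Rightarrow$(ii). Let $Y$ be a $4$-cycle. Since $[\cO[2]]=[\cO]$ in $K_0$, fact (B3) gives a perfect complex on $V_1$, of rank one, which is $\cO$ on one of $W_0,W_1$ and $\cO[2]$ on the other. Glued to $\cO$ on the remaining $V_i$, it gives an object of rank one of $\perf(Y,2\beta_Y)$. Now take its norm, using Lemma \ref{lem:cycles} and \eqref{eq:normtwist}.

\smallskip
(ii)$\Rightarrow$(i). This is the determinant argument of \cite{TV,Ramzi}. The image of $\cA$ in $H^1_\et(X,\bbZ)$ is the torsor of local isomorphism classes of trivializations of $\cA$. The trivializations in which the given object has rank $+1$ form a $2\bbZ$-subtorsor. So this image has the form $2\beta$, and $\cA\otimes\perf(X,-2\beta)$ is the category of $\alpha$-twisted perfect complexes for some $\alpha\in H^2_\et(X,\bbG_m)$. By the previous implication, this category has an object of rank $\pm1$. After a shift on an open and closed subset, we may assume that the rank is $1$. Its determinant is then an $\alpha$-twisted line bundle, so $\alpha=0$.

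\smallskip
(ii)$\Rightarrow$(iii). Let $E$ have rank $\pm1$. Consider the functors $-\otimes E\colon\perf(X)\to\cA$ and $\cHom(E,-)\colon\cA\to\perf(X)$. As $\Fun(\cA,\cA)\simeq\perf(X)$, each of their two composites is the tensor product with a perfect complex of rank one. It suffices to see that classes of rank one are units of $K_0(X)$. A class of rank zero vanishes on the members of a finite open cover. So it comes from $K$-theory with support in each of their complements, and it is therefore nilpotent.

\smallskip
(iii)$\Rightarrow$(iv) is clear.

\smallskip
(iv)$\Rightarrow$(ii). Following an idea of \cite{Tab1}, we count copies of the unit motive modulo $p$. Fix a point $x\in X$ and a prime $p$. For $M\in\NChow(X)$, let $m_{x,p}(M)$ be the rank of the pairing
$$\Hom(\one,M)\times\Hom(M,\one)\too K_0(X)\xrightarrow{\ \mathrm{rank}_x\ }\bbZ\too\bbZ/p\,,$$
that is, the supremum of the ranks of its finite Gram matrices. This number is additive on direct sums.

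We claim that it is finite. We may assume that $M=U(\cB)$. Let $F$ be an algebraic closure of the residue field of $x$. Define an additive invariant $H$ of categories over $F$ by $H:=HH_0$ if $\mathrm{char}(F)=0$, and by $H:=TP_0[1/\ell]$ if $\mathrm{char}(F)=\ell>0$. It takes values in finite dimensional vector spaces over a field of characteristic zero, and $H(F)$ is one-dimensional. In the second case this is the theorem of Blumberg and Mandell \cite{BM}: for $F$ perfect and $\cB$ smooth proper over $F$, $TP(\cB)$ is a perfect module over $TP(F)$, where $TP_*(F)=W(F)[v^{\pm1}]$ with $|v|=-2$. (It is used for a similar purpose in \cite{Tab3}.) Before reduction modulo $p$, a Gram matrix is the integer matrix of a composite $\one^a\to U(\cB_F)\to\one^b$. So its rank over $\bbQ$ is at most $\dim H(\cB_F)$, and the same bound holds for its rank modulo $p$. This proves the claim.

Thus $m_{x,p}$ defines a homomorphism $K_0(\NChow(X))\to\bbZ$, and (iv) gives $m_{x,p}(U(\cA))=1$. So there are $E\in\cA$ and $G\colon\cA\to\perf(X)$ such that $\mathrm{rank}_xG(E)$ is prime to $p$. This rank is a multiple of $\mathrm{rank}_xE$. The ranks at $x$ of the objects of $\cA$ form a subgroup of $\bbZ$, and we have shown that it lies in no $p\bbZ$. Hence some object has rank $\pm1$ at $x$, and so on an open and closed neighbourhood of $x$. By quasi-compactness, $X$ has a finite partition into open and closed subsets on each of which such an object exists. This gives (ii). \qed

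\section{Twisted tensor products}
Fix $n:=4$, and let $R:=\cO_X^{\times n}$, with idempotents $e_1,\dots,e_n$. An {\em augmented algebra} over $X$ is a dg $\cO_X$-algebra $A=R\oplus A_+$ in which $R$ is a subalgebra and $A_+$ is an ideal. We always assume that the category $\perf(A)$ of perfect right modules is smooth and proper, and we write $[A]$ and $U(A)$ for its class and its motive. We call $A$ {\em cellular} if $U(R)\to U(A)$ is invertible.

We work with flat models on affine opens. The constructions below preserve quasi-isomorphisms and commute with base change, so they make sense over any $X$ by descent.

The {\em twisted tensor product} $A\#B$ is $A\otimes_RB$, with the multiplication for which $A$ and $B$ are subalgebras, $a\cdot b=a\otimes b$, and $B_+\cdot A_+=0$; see \cite[Construction 2.12]{Orlov}. This operation is associative with unit $R$. Over a field, Orlov proved smoothness results for it. The following proof is modelled on the construction of Land and Tamme \cite{LT}.

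\begin{proposition}\label{prop:sharp}
The algebra $A\#B$ is smooth and proper, and $[A\#B]=[A]+[B]-n$. If $A$ and $B$ are cellular, then so is $A\#B$.
\end{proposition}
\begin{proof}
Put $C:=A\#B$. Then $H:=R\oplus A_+\oplus B_+$ is a $B$-$A$-subbimodule of $C$. The algebra $T:=\left(\begin{smallmatrix}B&H\\0&A\end{smallmatrix}\right)$ is smooth and proper, and $[T]=[A]+[B]$. A right $T$-module is a pair $(M,M')$ with a map $M\otimes_BH\to M'$. Consider the rows $P=(B,H)$ and $P'=(0,A)$ of $T$, and the modules
$$E:=P/P'=(B,B_+)\,,\qquad G:=(C,C)\,.$$
The complex $\cHom(E,(M,M'))$ is the fibre of the map $M\to M'$ given by $1\in H$. Hence $\cHom(E,E)\simeq R$ and $\cHom(E,G)=0$. There is an exact sequence
$$0\too P\too G\too A_+\otimes_RE\too0\,.$$
It shows that $G$ is perfect, that $E$ and $G$ generate $\perf(T)$, and that $\cHom(G,G)\simeq\cHom(P,G)=C$. So left multiplication identifies $C$ with the endomorphism algebra of $G$, and $\perf(T)=\langle\perf(C),\perf(R)\rangle$. This proves the first assertion.

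If $A$ and $B$ are cellular, then $(P,P')\colon U(R)^2\to U(T)$ is invertible. The pair $(E,G)$ is obtained from $(P,P')$ by elementary operations, so it is invertible too. Under $U(T)\simeq U(R)\oplus U(C)$, it is the sum of the identity and of $U(R)\to U(C)$.
\end{proof}

Given a total order $\prec$ on $\{1,\dots,n\}$, we call $A$ {\em directed} if $e_iA_+e_j=0$ unless $i\prec j$. In that case the $e_iA$ form a full exceptional collection, so $A$ is cellular and $[A]=n$.

\subsection*{Words}
A {\em letter} is a triple $z=(i,j,d)$ with $i\neq j$ in $\{1,\dots,n\}$ and $d\in\bbZ$. It defines the augmented algebra $R\oplus\bbZ z$ over $\bbZ$, where $z=e_ize_j$ has degree $d$. A {\em word} $w=z_1\cdots z_m$ defines the algebra $\Lambda_w:=z_1\#\cdots\#z_m$. These are Orlov's generalized Green algebras. We often write $w$ for $\Lambda_w$ and for its pull-back to any scheme.

By Proposition \ref{prop:sharp}, $\Lambda_w$ is cellular and has class $n$. In particular $K_0(\perf(w))=\bbZ^n$, with basis the $e_i\Lambda_w$, and $K_0\Fun(\perf(w),\perf(w'))$ is the group of $n\times n$ integer matrices.

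Let $\chi(w)$ be the matrix of Euler characteristics of the $e_i\Lambda_we_j$. It is multiplicative in $w$, and $\chi(i,j,d)$ is the elementary matrix with entry $(-1)^d$ in position $(i,j)$. Put
$$(i,j,d)^!:=(j,i,1-d)\,,\qquad w^!:=z_1^!\cdots z_m^!\,.$$
Then $w^{!!}=w$, and $\chi(w^!)$ is the inverse transpose of $\chi(w)$.

\begin{lemma}[Rotation]\label{lem:rot}
For a letter $z$ and an augmented algebra $B$, there is an equivalence $\rho_z\colon\perf(B\#z^!)\to\perf(z\#B)$, natural in $B$ and compatible with base change, with the following properties.
\begin{itemize}
\item[(i)] The module induced from a $B$-module $L$ is sent to $L$, viewed as a module through the projection $z\#B\to B$.
\item[(ii)] If $B$ is a word, then the matrix of $\rho_z$ on $K_0$ depends only on $z$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $z=(i,j,d)$ and $\Lambda:=z\#B$. Left multiplication by $z$ maps $e_j\Lambda[-d]$ isomorphically onto the kernel of $\Lambda\to B$. So its cone $M=\Lambda\oplus e_j\Lambda[1-d]$ is a resolution of the right $\Lambda$-module $B$.

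Let $B$ act on the first summand of $M$ by left multiplication. Let it act on the second summand through $R$, with $e_i$ acting as the identity. Since $B_+z=0$, this commutes with the differential. Let $z^!$ act by the closed endomorphism of degree $1-d$ which kills the first summand and sends the second identically onto $e_j\Lambda\subset\Lambda$. We have $z^!B_+=0$ and $(z^!)^2=0$, so $M$ is a $(B\#z^!)$-$\Lambda$-bimodule.

As $z$ acts by zero on $B$, we have $\cHom_\Lambda(M,B)=B\oplus Be_j[d-1]$. The composite $B\#z^!\to\cHom_\Lambda(M,M)\to\cHom_\Lambda(M,B)$ is therefore an isomorphism. Moreover, $e_kM=e_k\Lambda$ for $k\neq i$, and $e_iM$ is a cone of $e_j\Lambda[-d]\to e_i\Lambda$. So $M$ generates $\perf(\Lambda)$, the functor $\rho_z:=-\otimes^{\bf L}M$ is an equivalence, and (ii) holds. Property (i) holds because $M\to B$ is a quasi-isomorphism of $B$-$\Lambda$-bimodules.
\end{proof}

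For words $u=z_1\cdots z_m$ and $v$, put
$$\rho_u:=\rho_{z_1}\circ\cdots\circ\rho_{z_m}\colon\perf(vu^!)\too\perf(uv)\,.$$
Write $\bS:=-\otimes^{\bf L}_AA^*$ for the Serre functor of $\perf(A)$, where $A^*$ is the $\cO_X$-linear dual. A {\em sign change} of $\perf(w)$ is the autoequivalence induced by multiplying each letter of $w$ by $\pm1$.

\begin{lemma}\label{lem:serre}
For every word $w$, the composite $\rho_w\circ\rho_{w^!}\colon\perf(w)\to\perf(w^!)\to\perf(w)$ is isomorphic to $\bS\circ\sigma$ for some sign change $\sigma$.
\end{lemma}
\begin{proof}
Let $w=z_1\cdots z_m$. Give $z_k$ the $k$-th basis vector of $\bbZ^m$ as its {\em weight}, and give $z_k^!$ the opposite weight. All the bimodules of Lemma \ref{lem:rot} are weight graded. All isomorphisms below respect weights and the left $R$-actions.

Let $Q_k$ be the algebra $z_1^!\cdots z_k^!$, viewed as a quotient module of $z_{k+1}\cdots z_mz_1^!\cdots z_k^!$. It is induced from the module $z_1^!\cdots z_{k-1}^!$ over the subalgebra which omits $z_k^!$. By Lemma \ref{lem:rot}(i), $\rho_{z_k}(Q_k)\simeq Q_{k-1}$. Hence $\rho_w(\Lambda_{w^!})\simeq R$, and likewise $\rho_{w^!}(\Lambda_w)\simeq R$.

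It follows that $\rho_w^{-1}(\Lambda_w^*)$ has underlying complex $\cHom_{\Lambda_w}(R,\Lambda_w^*)\simeq R$, in weight zero. The augmentation ideal of $\Lambda_{w^!}$ has strictly negative total weight. Truncating by total weight, we see that $\rho_w^{-1}(\Lambda_w^*)\simeq R$ as a $\Lambda_{w^!}$-module. Therefore $\bS^{-1}\rho_w\rho_{w^!}$ is given by a weight graded bimodule $L$ which is isomorphic to $\Lambda_w$ as an $R$-$\Lambda_w$-bimodule.

The differential of $\Lambda_w$ is zero, and its degree is a linear function $\phi$ of the weight. The weight $\alpha$ part $L_\alpha$ has cohomology only in degree $\phi(\alpha)$. So $\bigoplus_\alpha\tau_{\leq\phi(\alpha)}L_\alpha$ is a subbimodule, quasi-isomorphic both to $L$ and to $H^*(L)$. Thus $L$ is the bimodule of a weight preserving automorphism of $\Lambda_w$ which fixes $R$. The part of $\Lambda_w$ with the same weight as $z_k$ is $\bbZ z_k$, so this automorphism sends $z_k$ to $\pm z_k$.
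\end{proof}

\subsection*{Moves}
A {\em move} $aub\to au'b$ consists of words $a,b,u,u'$ with $\chi(u)=\chi(u')$, together with a total order for which both $u$ and $u'$ are directed. Its inverse is the move $au'b\to aub$. Moves can be realized in families, in the following sense.

\begin{lemma}\label{lem:family}
Let $u,u'$ be as in a move, and let $W,W'$ be disjoint opens of a scheme $V$. There is a directed algebra $D$ over $V$ with $D_W\simeq\Lambda_u$ and $D_{W'}\simeq\Lambda_{u'}$.
\end{lemma}
\begin{proof}
We may assume that the order is the usual one. Put $f_k:=e_1+\dots+e_k$. Suppose that $D_k=f_kDf_k$ has been constructed. To construct $D_{k+1}$, we must extend from $W\amalg W'$ to $V$ the perfect left $D_k$-module given by $f_k\Lambda_ue_{k+1}$ on $W$ and by $f_k\Lambda_{u'}e_{k+1}$ on $W'$. The map $L\mapsto([e_iL])_{i\leq k}$ identifies $K_0(D_k^\op)$ with $K_0(V)^k$, compatibly with restriction. Since $\chi(u)=\chi(u')$, the class of our module is the same integer vector on $W$ and on $W'$. So the module extends by (B3).
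\end{proof}

The Steinberg group $\St_n(\bbZ)$ has generators $x_{ij}$ and relations $[x_{ij},x_{kl}]=1$ for $j\neq k$, $i\neq l$, and $[x_{ij},x_{jk}]=x_{ik}$ for $i\neq k$. We map words to it by sending $(i,j,d)$ to $x_{ij}$ for even $d$ and to $x_{ij}^{-1}$ for odd $d$.

\begin{lemma}\label{lem:St}
A word with trivial image in $\St_n(\bbZ)$ is linked to the empty word $\emptyset$ by a sequence of moves.
\end{lemma}
\begin{proof}
Words modulo moves form a monoid. There is a move from $(i,j,d)(i,j,d+1)$ to $\emptyset$. So this monoid is a group, and the class of $(i,j,d)$ is that of $(i,j,0)$ raised to the power $(-1)^d$. Each Steinberg relation holds for elementary matrices and involves letters which are directed for a common order, so it is given by one move. Hence the map from words to their classes factors through $\St_n(\bbZ)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
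The upper bound follows from \eqref{eq:tomotives} and Theorem \ref{thm:motives}. The last assertion follows from the two bounds, since $H^1_\et(X,\bbZ)$ is torsion-free. It remains to prove the lower bound. We will spread loops of moves and equivalences around long cycles, and show that the resulting classes are additive in the loop. We then compute the class of a power of the Serre functor in two ways.

\subsection*{A groupoid}
An {\em edge} $w\to w'$ between words is either a move or an isomorphism class of equivalences $\perf(w)\to\perf(w')$ over $\bbZ$. Given a move $e\colon w\to w'$ and words $a,b$, we write $aeb$ for the induced move $awb\to aw'b$. We use the same notation for sequences of moves, and we reserve $\circ$ for composition.

Let $\Pi$ be the groupoid whose objects are the words and which is generated by the edges, subject to the following relations. Here $e$ is any move and $z$ is any letter.
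\begin{itemize}
\item[(R1)] Equivalences compose as usual, identity functors are identities, and the inverse move of $e$ is $e^{-1}$.
\item[(R2)] $e\circ\bS=\bS\circ e$.
\item[(R3)] $(ze)\circ\rho_z=\rho_z\circ(ez^!)$.
\end{itemize}
The {\em matrix} of an equivalence is its matrix on $K_0$, and the matrix of a move is the identity. The matrix of $\bS$ depends only on $\chi(w)$, and moves preserve $\chi(w)$. Together with Lemma \ref{lem:rot}(ii), this shows that every morphism of $\Pi$ has a well-defined matrix. Let $\Pi^0(w)$ be the group of automorphisms of $w$ with identity matrix.

\subsection*{Realizations}
Let $Y$ be an $N$-cycle. A {\em realization} of an edge $w\to w'$ over $V_i$ is a category over $V_i$, identified with $\perf(w)$ over $W_{i-1}$ and with $\perf(w')$ over $W_i$, of the following form.
\begin{itemize}
\item For an equivalence $\Phi$, it is the constant category $\perf(w)$, with the identifications $\id$ and $\Phi$.
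\item For a move $aub\to au'b$, it is $\perf(a\#D\#b)$, where $D$ is any algebra as in Lemma \ref{lem:family}.
\end{itemize}
We list the edges of a path in the order in which they are traversed. A realization of a path is obtained by realizing its edges over consecutive opens $V_i$ and gluing. A closed path of length $N$ is thus realized by a category over $Y$.

\begin{lemma}[Exchange]\label{lem:exchange}
Divide $\bbZ/N$ into two non-empty arcs. Over the first, let $\cP,\cP'$ realize two paths with the same source, target and matrix. Over the second, let $\cQ,\cQ'$ realize two paths which complete these to closed paths with identity matrix. Then
$$[\cP\cup\cQ]-[\cP'\cup\cQ]=[\cP\cup\cQ']-[\cP'\cup\cQ']\quad\text{in }K_0^{(2)}(Y)\,.$$
\end{lemma}
\begin{proof}
Put $\cA:=\cP\cup\cQ$ and $\cB:=\cP'\cup\cQ'$. Over $W_j$, they are $\perf(w_j)$ and $\perf(w'_j)$ for certain words. The two arcs overlap in $W_s\amalg W_t$, where $w_s=w'_s$ and $w_t=w'_t$.

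Starting with the identity at $j=s$, transport along the two closed paths defines isomorphisms $G_j\colon K_0(\perf(w_j))\to K_0(\perf(w'_j))$. By hypothesis they are well defined for $j\in\bbZ/N$, and $G_t=\id$. Choose functors $F_j$ over $\bbZ$ with matrices $G_j$, taking $F_s=\id$ and $F_t=\id$.

Over $V_i$, both $\cA$ and $\cB$ are given by cellular algebras, by Proposition \ref{prop:sharp}. So their motives are identified with $\one^n$, and the integer matrix $G_{i-1}$ defines a class in $K_0\Fun(\cA_{V_i},\cB_{V_i})$. By construction, it restricts to $[F_{i-1}]$ over $W_{i-1}$ and to $[F_i]$ over $W_i$. By (B3), there is a functor over $V_i$ which restricts to $F_{i-1}$ and $F_i$. There are no triple overlaps, so these functors glue to $F\colon\cA\to\cB$. This functor is the identity over $W_s\amalg W_t$, and we conclude by Theorem \ref{thm:MV}.
\end{proof}

Now fix an $N$-cycle $Y_N$ for each $N\geq4$, and put
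$$\bbK:=\prod_NK_0^{(2)}(Y_N)\Big/\bigoplus_NK_0^{(2)}(Y_N)\,.$$
Let $\gamma$ be a closed path with identity matrix. For large $N$, pad it with identity edges to length $N$, and choose a realization $\cP_N$ over $Y_N$. Let $c(\gamma)\in\bbK$ be the class of the sequence $([\cP_N]-n)_N$.

\begin{proposition}\label{prop:c}
This defines homomorphisms $c\colon\Pi^0(w)\to\bbK$, with the following properties.
\begin{itemize}
\item[(i)] We have $c(\delta\circ\gamma\circ\delta^{-1})=c(\gamma)$ for every morphism $\delta$ of $\Pi$ with source $w$.
\item[(ii)] We have $c(\sigma)=0$ for every sign change $\sigma$.
\item[(iii)] Let $\gamma,\gamma'$ be closed paths of the same length, made of moves and identities, such that at each step at least one of them is an identity. Let $\gamma\#\gamma'$ be the closed path obtained by concatenating words at each step. Then $c(\gamma\#\gamma')=c(\gamma)+c(\gamma')$. In particular $c(a\gamma b)=c(\gamma)$ for all words $a,b$.
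\end{itemize}
\end{proposition}
\begin{proof}
We first show that certain replacements of a piece $\cP$ of a realization by another piece $\cP'$ do not change its class. By Lemma \ref{lem:exchange}, it is enough to find one $\cQ$ for which $\cP\cup\cQ$ and $\cP'\cup\cQ$ both have class $n$. In each case below, $\cQ$ realizes the indicated path followed by identities.

(a) Let $e$ be an edge. Suppose that $\cP,\cP'$ both realize $(e)$, or that they realize $(e,1)$ and $(1,e)$. Let $\cQ$ realize $e^{-1}$. If they realize $(e,e^{-1})$ and $(1,1)$, let $\cQ$ be constant. When $e$ is an equivalence, the glued categories are constant. When $e$ is a move, they have the form $\perf(a\#D\#b)$ with $D$ a directed algebra over $Y_N$. In all cases their class is $n$, by Proposition \ref{prop:sharp}.

(b) Suppose that $\cP,\cP'$ realize $(\Phi,\Psi)$ and $(\Psi\circ\Phi,1)$, for equivalences $\Phi,\Psi$. Let $\cQ$ realize $(\Psi\circ\Phi)^{-1}$. The glued categories are again constant.

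(c) Suppose that $\cP,\cP'$ realize $(e,\Phi')$ and $(\Phi,e')$, where $\Phi'\circ e=e'\circ\Phi$ is a relation (R2) or (R3). Let $\cQ$ realize $(\Phi'^{-1},e^{-1})$. Then $\cP\cup\cQ$ has class $n$ by (a). The functors $\bS$ and $\rho_z$ are defined for augmented algebras over any base, and they commute with restriction. So they identify a realization of $(\Phi,e',\Phi'^{-1})$ with a realization of $(1,e,1)$. Hence $\cP'\cup\cQ$ also has class $n$, by (a).

By (a), $c(\gamma)$ does not depend on the padding or on the realization. Two closed paths which agree in $\Pi$ are linked by finitely many replacements (a)--(c), once $N$ is large enough. So $c$ is well defined on $\Pi^0(w)$.

Now apply Lemma \ref{lem:exchange} with $\cP$ realizing $\gamma$, and with $\cP'$ and $\cQ'$ constant. If $\cQ$ realizes another element of $\Pi^0(w)$, we obtain the additivity of $c$. If $\cQ$ realizes $\delta$ followed by $\delta^{-1}$, we obtain (i).

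A sign change is realized by $D_1\#\cdots\#D_m$, where $D_k$ is the directed algebra obtained by regluing the $k$-th letter with a sign. Its class is $n$, which gives (ii). In (iii), the paths $\gamma$ and $\gamma'$ are realized by augmented algebras $A$ and $A'$ over $Y_N$, and $\gamma\#\gamma'$ is realized by $A\#A'$. So (iii) follows from Proposition \ref{prop:sharp}.
\end{proof}

\subsection*{The class of the Serre functor}
\begin{proposition}\label{prop:torsion}
Let $u$ be a word and $r\geq1$. Suppose that $(uu^!)^r$ has trivial image in $\St_n(\bbZ)$. Then the Serre functor of $\perf(u)$ satisfies $\bS^{2r}\in\Pi^0(u)$ and $r\cdot c(\bS^{2r})=0$.
\end{proposition}
\begin{proof}
Put $h:=uu^!$ and $g:=h^r$, so that $g^!=(u^!u)^r$. The images of $g$ and $g^!$ in $\St_n(\bbZ)$ are conjugate. By Lemma \ref{lem:St}, there are sequences of moves $\nu\colon g\to\emptyset$ and $\nu'\colon g^!\to\emptyset$. Put
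$$w:=gu=ug^!\,,\qquad\text{so that}\qquad w^!=g^!u^!=u^!g\,.$$
Consider the following loops, based at $u$ and at $u^!$ respectively:
$$\ell:=(\nu u)\circ(u\nu')^{-1}\,,\qquad\ell':=(\nu'u^!)\circ(u^!\nu)^{-1}\,.$$
Put $\lambda:=c(\ell)+c(\ell')$.

\smallskip
{\em Step 1: $r\lambda=0$.} By Proposition \ref{prop:c}(iii),
$$\lambda=c\big((\ell u^!)\circ(u\ell')\big)=c\big((\nu h)\circ(h\nu)^{-1}\big)\,.$$
Applying (iii) again, for $0\leq j<r$ we get
$$\lambda=c\big((h^j\nu h^{r-j})\circ(h^{j+1}\nu h^{r-j-1})^{-1}\big)\,.$$
These $r$ loops are based at $g$, and their composite telescopes. Thus $r\lambda=c((\nu g)\circ(g\nu)^{-1})$. The last loop is conjugate to the path
$$gg\xrightarrow{\ \nu g\ }g\xrightarrow{\ \nu\ }\emptyset\xrightarrow{\ \nu^{-1}\ }g\xrightarrow{\ (g\nu)^{-1}\ }gg\,.$$
This path contracts the first factor $g$, contracts the second, restores the first, and restores the second. So it has the form $\gamma\#\gamma'$, where $\gamma$ and $\gamma'$ are both paddings of $\nu^{-1}\circ\nu=1$. By (iii), its class is zero.

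\smallskip
{\em Step 2: $c(\bS^{2r})=-(2r+1)\lambda$.} Consider the rotations $\rho_{u^!}\colon w=gu\to u^!g=w^!$ and $\rho_u\colon w^!=g^!u^!\to ug^!=w$. Let $\tau\colon w\to w$ be their composite. Since $ww^!=h^{2r+1}$, we have $\tau^{2r+1}=\rho_w\circ\rho_{w^!}$. So Lemma \ref{lem:serre} gives
\begin{equation}\label{eq:root}
\tau^{2r+1}=\bS\circ\sigma
\end{equation}
for a sign change $\sigma$ of $w$.

Write $\kappa'\colon u\to u^!$ and $\kappa\colon u^!\to u$ for the rotations $\rho_{u^!}$ and $\rho_u$ with $v=\emptyset$. By the same lemma, $\kappa\circ\kappa'$ is the Serre functor of $u$ up to a sign change. Repeated use of (R3) gives
$$\tau=(u\nu')^{-1}\circ\kappa\circ(\nu'u^!)\circ(u^!\nu)^{-1}\circ\kappa'\circ(\nu u)\,,$$
that is,
$$(\nu u)\circ\tau\circ(\nu u)^{-1}=\ell\circ\kappa\circ\ell'\circ\kappa'\,.$$

By Proposition \ref{prop:c}(i), $\ker(c)$ is normal in the automorphism group of $u$, and $\Pi^0(u)/\ker(c)$ is central in the quotient. We compute in this quotient, where sign changes and their conjugates are trivial. The last display equals $\theta\circ\bS$, with $\theta\in\Pi^0(u)$ and $c(\theta)=\lambda$. Conjugating \eqref{eq:root} by $\nu u$ and using (R2), we obtain $\theta^{2r+1}\circ\bS^{2r+1}=\bS$. Hence $\bS^{2r}\in\Pi^0(u)$ and $c(\bS^{2r})=-(2r+1)\lambda$.

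Steps 1 and 2 together prove the proposition.
\end{proof}

\subsection*{Conclusion}
Let $\epsilon\in\bbK$ be the value of $c$ on the autoequivalence of $\perf(\emptyset)=\perf(\bbZ)^{\times n}$ which shifts the first factor by $[2]$. Since $c$ is a homomorphism,
\begin{equation}\label{eq:eps}
m\epsilon=\big([\perf(Y_N,2m\beta_{Y_N})]-1\big)_N\qquad\text{for all }m\in\bbZ\,.
\end{equation}
Let $u$ be a directed word, and let $\Phi$ be an autoequivalence with $\Phi(e_i\Lambda_u)\simeq e_i\Lambda_u[2m_i]$ for all $i$. The realization of $\Phi$ has a semi-orthogonal decomposition with components $\perf(Y_N,2m_i\beta_{Y_N})$. Therefore
\begin{equation}\label{eq:shift}
c(\Phi)=(m_1+\dots+m_n)\,\epsilon\,.
\end{equation}

For $k=2,4$, consider the word $u_k:=(1,2,0)\cdots(k-1,k,0)$. Its algebra is the product of $\bbZ^{n-k}$ with the path algebra of the linear quiver $A_k$. On the first factor, $\bS$ is the identity. On the second we have the well-known formula
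$$\bS^{k+1}(P)\simeq P[k-1]$$
for the projectives $P=e_i\Lambda_{u_k}$, $i\leq k$. To check it over $\bbZ$, order these as $P_1\subset\dots\subset P_k$, and put $P_0:=0$ and $P_{a,b}:=P_b/P_a$. Then $\bS(P_{0,b})\simeq P_{b-1,k}$, and $\bS(P_{a,b})\simeq P_{a-1,b-1}[1]$ for $a\geq1$. After $k+1$ steps the pair of indices returns to itself, and all but two of the steps contribute a shift.

On the first $k$ coordinates, $-\chi(u_ku_k^!)$ is the companion matrix of $1+t+\dots+t^k$. On the remaining coordinates, $\chi(u_ku_k^!)$ is the identity. We also use Milnor's theorem \cite[Thm.~10.1]{Milnor}: for $n\geq3$, the kernel of $\St_n(\bbZ)\to\mathrm{SL}_n(\bbZ)$ is central of order two, and it is generated by $\omega_{ij}^4$ for any $i\neq j$, where $\omega_{ij}:=x_{ij}x_{ji}^{-1}x_{ij}$.

\begin{itemize}
\item For $k=2$, the matrix $\chi(u_2u_2^!)$ has order $6$. So Proposition \ref{prop:torsion} applies with $r=12$. The functor $\bS^{24}$ shifts two projectives by $[8]$ and fixes the others, so $c(\bS^{24})=8\epsilon$ by \eqref{eq:shift}. Hence $96\epsilon=0$.
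\item For $k=4$, we have $\chi(u_4u_4^!)^5=-1$. So $(u_4u_4^!)^5$ maps to $\omega_{12}^2\omega_{34}^2$, up to a central element of order at most two. Since $\omega_{12}$ and $\omega_{34}$ commute, its square is $\omega_{12}^4\omega_{34}^4=1$. So Proposition \ref{prop:torsion} applies with $r=10$. The functor $\bS^{20}$ shifts four projectives by $[12]$, so $c(\bS^{20})=24\epsilon$. Hence $240\epsilon=0$.
\end{itemize}
We conclude that $48\epsilon=0$.

Finally, let $\beta\in H^1_\et(X,\bbZ)$. Take for the $Y_N$ the cycles $\pi_N\colon Y_N\to X$ provided by Lemma \ref{lem:cycles}. By \eqref{eq:eps}, for all large $N$ we have
$$[\perf(Y_N,96\beta_{Y_N})]=[\perf(Y_N)]\quad\text{in }K_0^{(2)}(Y_N)\,.$$
Applying $\Nm_{\pi_N}$ and using Lemma \ref{lem:norm} and \eqref{eq:normtwist}, we obtain $[\perf(X,96\beta)]=1$ in $K_0^{(2)}(X)$. This proves Theorem \ref{thm:main}. \qed

\end{document}
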